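# Conditional limit laws and rapid mixing for Ising models with large negative eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ising models whose interaction matrix has many large negative eigenvalues. The negative part defines the conditional law of independent spins given a noisy sufficient statistic of high dimension. We show that the covariance matrix of this law is close, uniformly in the external field, to the one predicted by the classical conditional limit theorem. The only requirement is that the diagonal entries of the negative part have size at most $c_0/\log n$. It follows that the Gibbs sampler mixes in $O(n\log n)$ steps, even when a positive part of norm less than 1 is added. The order $1/\log n$ is sharp: at $80/\log n$ the sampler can need $\exp(c\sqrt n)$ steps and sampling is NP-hard.

**Keywords:** complex Langevin equation; conditional limit theorem; Gibbs sampler; mixing time; sufficient statistic

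## 1. Introduction

This paper concerns simulation from the Ising model

$$\mu(x)\propto\exp\bigl(f'x+\tfrac12x'Qx\bigr),\qquad x\in\{-1,1\}^n, \tag{1}$$

where $f\in\mathbb R^n$ is the external field, $Q$ is symmetric and a prime denotes transposition. The diagonal of $Q$ has no effect on $\mu$. The Gibbs sampler, or Glauber dynamics, repeatedly picks a coordinate at random and redraws it from its conditional distribution. We write $t_{\rm mix}(\alpha)$ for the number of steps needed to come within total variation distance $\alpha$ of $\mu$ from the worst starting point.

A widely used sufficient condition for rapid mixing is that the eigenvalues of $Q$ lie in an interval of length less than 1. Under this condition Bauerschmidt and Bodineau [9] proved a logarithmic Sobolev inequality and Eldan, Koehler and Zeitouni [11] bounded the spectral gap of the sampler. Anari et al. [4] and Chen and Eldan [10] obtained mixing in $O(n\log n)$ steps. For hardness results when the interval is longer, see Kunisky [19] and Galanis, Kalavasis and Kandiros [13].

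The condition treats the two ends of the spectrum alike. A large positive eigenvalue encourages the spins to order, but a large negative one discourages a linear statistic from fluctuating. This raises the question of how large the negative part of $Q$ may be.

Koehler, Lee and Risteski [18] gave an algorithm whose cost is exponential in the total size of the outlying negative eigenvalues. Anari, Koehler and Vuong [5] treated one negative eigenvalue with a constant eigenvector, using a modified chain. The closest work is that of Mikulincer and Sohn [25], who prove rapid mixing of the Gibbs sampler with a single negative outlier. They do so through a Gaussian approximation to the covariance which is uniform in the field, and we follow the same overall strategy. To our knowledge the case of many large outliers has remained open.

Our covariance approximation has a counterpart in conditional goodness-of-fit testing. Suppose $Q=-J$ with $J=AA'$, and denote the model by

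$$\nu_f(x)\propto\exp\bigl(f'x-\tfrac12|A'x|^2\bigr). \tag{2}$$

Take independent spins with $P(X_j=x)\propto e^{f_jx}$ and an independent standard normal vector $g$. Then $\nu_f$ is the conditional law of $X$ given that $T=A'X+g$ equals 0. Apart from the noise $g$, the statistic $T$ is sufficient for the exponential family with fields $f+A\theta$.

Lockhart [22], building on Holst [16], compared conditional laws given a sufficient statistic with the unconditional law at the fitted parameter. His argument expands conditional expectations of a few observations, uniformly in the parameter. It shows that conditioning subtracts from the covariance the part explained by regression on the sufficient statistic. That subtraction can only reduce the covariance, and an upper bound valid for every field is what a proof of rapid mixing needs. The obstacle is that the underlying Edgeworth expansions require $T$ to have fixed dimension.

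Here we prove the comparison with no restriction on the dimension, provided $\max_jJ_{jj}\le c_0/\log n$. We deduce that the Gibbs sampler mixes in $O(n\log n)$ steps whenever $Q=L-J$ with $L$ nonnegative definite and $\|L\|$ bounded below 1. We also show that no polynomial time sampler can relax the condition on $J$ by more than a constant factor, unless NP = RP.

For illustration, let $J$ be $\beta$ times a projection of rank $k$ whose diagonal entries have order $k/n$. The interval condition needs $\beta<1$, and the bound of [18] is polynomial for $k\beta=O(\log n)$. Our result allows $k\beta$ of order $n/\log n$.

Section 2 states the results and outlines their proof. Section 3 describes the representation which takes the place of the Edgeworth expansion. Section 4 gives three examples and Section 5 contains some remarks. The proofs are in Section 6.

## 2. Main results

### 2.1. Conditional moments

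Throughout, $n\ge2$ and $A$ is a real $n\times n$ matrix with $J=AA'$. Its $j$th row, written as a column, is $a_j$. The letters $c$ and $C$ denote positive absolute constants which may change from line to line, and $c_0$ is a sufficiently small absolute constant.

**Condition S.** *The matrix $J$ is nonnegative definite and $\max_jJ_{jj}\le\delta$, where $0<\delta\le c_0/\log n$.*

Let $m$ and $\Sigma$ be the mean and covariance matrix of $\nu_f$. Put $w_j=1-m_j^2$ and $W=\operatorname{diag}(w_j)$. For independent spins with mean $m$, the residual covariance of $X$ after regression on $T$ is

$$K=W-WA(I+A'WA)^{-1}A'W=(W^{-1}+J)^{-1}. \tag{3}$$

This is the covariance appearing in Lemma 3 of [22]. We use $\preceq$ for the usual ordering of symmetric matrices.

**Theorem 1.** *Assume Condition S. For every $f\in\mathbb R^n$ and every $j$,*

$$|\operatorname{artanh}m_j-f_j+(Jm)_j|\le2\delta, \tag{4}$$

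*and*

$$(1-C\delta)K\preceq\Sigma\preceq(1+C\delta)K. \tag{5}$$

The error in (5) is relative in every direction, and the bound is uniform over all fields. A conditional limit law follows.

**Theorem 2.** *Consider a sequence of models (2) satisfying Condition S, with $n\to\infty$. If $b'Kb=1$ and $\max_j|b_j|\to0$, then $b'(X-m)$ converges in distribution to $N(0,1)$.*

### 2.2. Mixing times

Write $\mathrm{KL}$ for relative entropy and $\pi_{-j}$ for the marginal of a law $\pi$ on the coordinates other than $j$.

**Theorem 3.** *Let $\mu$ be given by (1) with $Q=L-J$. Suppose $0\preceq L\preceq(1-\gamma)I$ for some $\gamma\in(0,1]$, and that $J$ satisfies Condition S with $\delta\le c_0\gamma$. Then for every field $f$ and every law $\pi$ on $\{-1,1\}^n$,*

$$\mathrm{KL}(\pi\|\mu)\le\frac4\gamma\sum_{j=1}^n\bigl\{\mathrm{KL}(\pi\|\mu)-\mathrm{KL}(\pi_{-j}\|\mu_{-j})\bigr\}. \tag{6}$$

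*Moreover, $t_{\rm mix}(\alpha)\le C\gamma^{-1}n\log(n/\alpha)$ for $0<\alpha\le1/2$.*

Inequality (6) is known as approximate tensorization of entropy. The next result shows that the logarithm in Condition S is necessary, even with $L=0$ and $f=0$.

**Theorem 4.** *Let $\mathcal J$ be the class of rational nonnegative definite matrices $J$, of any order $n$, with $\max_jJ_{jj}\le80/\log n$.*

*(a) There are members of $\mathcal J$ of arbitrarily large order for which the Gibbs sampler for $\nu_0$ has $t_{\rm mix}(1/4)\ge\exp(c\sqrt n)$.*

*(b) Unless NP = RP, no randomized polynomial time algorithm samples within total variation distance $1/4$ of $\nu_0$ for every $J\in\mathcal J$.*

The proof of Theorems 1 and 3 proceeds as follows.

1. Construct a contracting diffusion in $\mathbb C^n$ and show that it rarely leaves a strip in which its drift is holomorphic.
2. Show that $m$ is, up to an exponentially small error, an expectation under the stationary law of this diffusion.
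3. Perturb the field to obtain (5) with a small additive error.
4. Remove the additive error by treating nearly constant spins separately.
5. Pass from (5) to (6), first for $L=0$ and then in general.

Step 5 uses the methods of Anari, Liu and Oveis Gharan [6] and of [4, 9, 10]. We include the short arguments because the constants matter.

## 3. A complex diffusion for conditional expectations

Fourier inversion in (2) gives

$$m_j=\frac{{\rm E}\{\tanh(f_j+ia_j'g)\prod_l\cosh(f_l+ia_l'g)\}}{{\rm E}\{\prod_l\cosh(f_l+ia_l'g)\}}.$$

When $J$ has fixed rank, expansion about the saddle point produces approximations of the kind given in Theorem 3 of [22]. For large rank the integrands oscillate too much for this. We use instead the Langevin equation associated with the complex weight, a device due to Parisi [26] and Klauder [17].

We first modify $\tanh$ away from the real axis. Let $\psi$ be a smooth odd function with slope in $[0,1]$, equal to $y$ for $|y|\le1/8$ and constant for $y\ge1/4$. Define

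$$\phi(x+iy)=\tanh\{x+i\psi(y)\}+i\{y-\psi(y)\}.$$

Thus $\phi=\tanh$ on the strip $|\operatorname{Im}z|\le1/8$. We apply $\phi$ to vectors coordinatewise. With $B$ a standard Brownian motion in $\mathbb R^n$, consider

$$dU_t=-\{U_t+A'\phi(Z_t)\}\,dt+i\sqrt2\,dB_t,\qquad Z_t=f+AU_t. \tag{7}$$

The drift is Lipschitz and the noise is additive, so (7) can be solved path by path.

**Lemma 1.** *Assume Condition S.*

*(a) Two solutions driven by the same $B$ satisfy $|U_t-\tilde U_t|\le e^{-t}|U_0-\tilde U_0|$.*

*(b) Let $U_0=v+i\Pi g$, where $\Pi$ is a fixed orthogonal projection, $v$ is real, and $v$, $g$ and $B$ are independent. With probability at least $1-e^{-c/\delta}$, we have $|\operatorname{Im}Z_{t,j}|<1/16$ for all $j$ and all $t\le1/\delta$.*

*(c) There is a stationary solution with ${\rm E}|U_t|^2\le Cn^2$. Its mean $\xi={\rm E}Z_t$ is real, and $P(|Z_{t,j}-\xi_j|>s)\le4e^{-s^2/(4\delta)}$ for $s>0$.*

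**Theorem 5.** *Assume Condition S and let $Z$ be the stationary solution. Put $\omega_j=\operatorname{sech}^2\xi_j$, $\Omega=\operatorname{diag}(\omega_j)$ and $K_\Omega=(\Omega^{-1}+J)^{-1}$. Then for all $f$, $j$ and $b\in\mathbb R^n$,*

$$|{\rm E}\phi(Z_j)-m_j|\le e^{-c/\delta}, \tag{8}$$

$$|b'\Sigma b-b'K_\Omega b|\le C\delta\,b'K_\Omega b+e^{-c/\delta}|b|^2. \tag{9}$$

## 4. Examples

### 4.1. Conditional tests for logistic regression

Let $Y\in\{0,1\}^n$ follow a logistic regression. Let $H$ be the orthogonal projection onto the column space of the design, and put $h=\max_jH_{jj}$. Exact conditioning on $HY$ can leave only one possible data set. Barber and Janson [8] therefore condition on a randomly perturbed estimate, which in this model amounts to a perturbed sufficient statistic.

Take the perturbed statistic to be $H(Y+\sigma g)$. At any parameter value, the conditional law of $X=2Y-1$ has the form (2) with $J=H/(4\sigma^2)$. If $\sigma^2\ge Ch\log n$, the Gibbs sampler produces a conditional sample in $O(n\log n)$ steps, whatever the number of covariates. Theorem 2 gives the conditional limit law of linear test statistics.

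### 4.2. Balanced experiments

Now let $H$ project onto a set of covariates, and assign treatments by drawing $X$ from (2) with $f=0$ and $J=\beta H$. By symmetry $m=0$. The error of the Horvitz–Thompson estimate of the average treatment effect is $b'X$, where $nb_j$ is the sum of the two potential outcomes of unit $j$.

For $\beta h\le c_0/\log n$, Theorem 1 gives

$$\operatorname{Var}(b'X)=\{1+O(\beta h)\}\Bigl\{|b-Hb|^2+\frac{|Hb|^2}{1+\beta}\Bigr\}.$$

The estimate is asymptotically normal if $\max_jb_j^2$ is negligible relative to this variance. With $k$ covariates and $h=O(k/n)$, we may let $\beta\to\infty$ whenever $k=o(n/\log n)$. For other balanced designs see Wang and Li [28] and Harshaw et al. [15].

### 4.3. Antiferromagnets on graphs

Let $G$ be the adjacency matrix of a vertex-transitive graph of degree $d$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and take $Q=-\beta G$ with $\beta>0$. For $k<n$, let $J$ be the positive part of $\beta(G-\lambda_{k+1}I)$ and $L$ its negative part. Then $L-J$ agrees with $Q$ off the diagonal, and $\|L\|=\beta(\lambda_{k+1}-\lambda_n)$.

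By transitivity $J$ has constant diagonal, which is at most $2\beta dk/n$. For fixed $\gamma$ and large $n$, the sampler therefore mixes in $O(n\log n)$ steps if

$$\beta(\lambda_{k+1}-\lambda_n)\le1-\gamma\qquad\text{and}\qquad\beta dk\le cn/\log n.$$

## 5. Discussion

**Remark 1.** The logarithm enters the upper bound because $n$ coordinates, each of variance $O(\delta)$, must stay in a strip. It enters the lower bound because the parity of a sum of spins survives Gaussian smoothing with an amplitude of order $e^{-\pi^2/(2\delta)}$. The latter mechanism is familiar from integer-valued Gaussian fields; see Göpfert and Mack [14]. Similar logarithms occur in the lattice smoothing bound of Micciancio and Regev [24] and in the self-balancing walk of Alweiss, Liu and Sawhney [3].

**Remark 2.** Complex Langevin equations can converge to the wrong answer; see Salcedo [27]. Aarts, Seiler and Stamatescu [2] and Aarts, Giudice and Seiler [1] relate correctness to holomorphy and to confinement of the process. We use that principle. Our contribution is to prove confinement in arbitrary dimension and to supply a starting law, $U_0=-A'X+ig$, which is tied directly to the Ising model.

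**Remark 3.** The bound $\|L\|<1$ cannot be enlarged, as the Curie–Weiss model shows. We have not determined the best constant between $c_0$ and 80. The matrices in Theorem 4 have large norm, and we do not know whether $\log n$ in Condition S can be replaced by $\log(2+\|J\|)$.

**Remark 4.** The noise in $T$ is essential to our argument. The theorems do not cover exact conditioning, or designs which accept an assignment only when $|HX|$ falls below a threshold.

## 6. Proofs

We write $\varepsilon$ for any quantity of modulus at most $e^{-c/\delta}$, where $c$ does not depend on $c_0$. Since $n\le e^{c_0/\delta}$, such a quantity keeps this form, with a smaller $c$, after we take a root or multiply by $Cn^C\delta^{-C}$, provided $c_0$ is small enough. This is done only finitely many times.

Note that $|a_j|^2\le\delta$ and $\|A\|^2\le\operatorname{tr}J\le n$. On $\mathbb C^n$ we use the real inner product $\langle p,q\rangle=\operatorname{Re}\sum_j\bar p_jq_j$, and $\partial_v$ denotes the real directional derivative along $v$.

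We use Gaussian concentration in the following form; see Ledoux [20]. Suppose a real functional $F(g,B)$ changes by at most $\lambda(|h|^2+\int|k_s|^2ds)^{1/2}$ when $(g,B)$ is shifted by $(h,\int_0^\cdot k_s\,ds)$. Then $\operatorname{Var}F\le\lambda^2$ and $P(|F-{\rm E}F|>s)\le2e^{-s^2/(2\lambda^2)}$.

### 6.1. Proof of Lemma 1

The function $\phi$ commutes with conjugation, and its derivatives of every positive order are bounded. Its real part is bounded and $|\operatorname{Im}\phi(z)|\le C|\operatorname{Im}z|$.

Write $\operatorname{sech}^2\{x+i\psi(y)\}=p+iq$. Since $|\psi|\le1/4$, the argument of this number is at most $1/2$ in absolute value and $|q|\le p\le2$. With $\tau=d\psi/dy$, the symmetric part of the real Jacobian of $\phi$ is

$$\begin{pmatrix}p&q(1-\tau)/2\\ q(1-\tau)/2&p\tau+1-\tau\end{pmatrix}.$$

This matrix is nonnegative definite because $q^2\le4p$. Hence $\langle z-\tilde z,\phi(z)-\phi(\tilde z)\rangle\ge0$ for all $z,\tilde z$.

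The difference $d_t$ of two solutions therefore satisfies $\frac{d}{dt}|d_t|^2\le-2|d_t|^2$, which proves (a). If one of the driving paths is also shifted by $\int k_s\,ds$, the same calculation gives

$$|d_t|\le e^{-t}|d_0|+\sqrt2\int_0^te^{-(t-s)}|k_s|\,ds\le|d_0|+\Bigl(\int|k_s|^2ds\Bigr)^{1/2}. \tag{10}$$

For (b), condition on $v$. Replacing $(g,B)$ by $(-g,-B)$ conjugates $U_t$, so $\operatorname{Im}U_t$ has mean 0. By (10) and Gaussian concentration,

$$ {\rm E}|\operatorname{Im}U_t|^2\le2n,\qquad P(|\operatorname{Im}Z_{t,j}|>s)\le2e^{-s^2/(4\delta)}. \tag{11}$$

Let $\chi$ be a smooth function with values in $[0,1]$, equal to 0 on $[-1/32,1/32]$ and to 1 outside $(-1/16,1/16)$. By Itô's formula, the drift of $\chi(\operatorname{Im}Z_{t,j})$ is bounded in modulus by

$$C(1+n|\operatorname{Im}U_t|)\,1(|\operatorname{Im}Z_{t,j}|>1/32).$$

By (11) and the Cauchy–Schwarz inequality, this has expectation $\varepsilon$, as does $\chi(\operatorname{Im}Z_{0,j})$. Stop at the first time $|\operatorname{Im}Z_{t,j}|\ge1/16$, or at time $1/\delta$ if that comes sooner. Taking expectations shows that the level is reached with probability $\varepsilon$. Summing over $j$ proves (b).

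For (c), take a two-sided Brownian motion and start (7) from 0 at time $-s$. Since $\operatorname{Re}\phi$ is bounded, $|\operatorname{Re}U_t|\le Cn$. Together with (11), this gives ${\rm E}|U_t|^2\le Cn^2$ uniformly in $s$. By (a), these solutions converge in mean square as $s\to\infty$, and the limit is a stationary solution.

The conjugation symmetry passes to the limit, so $\xi$ is real. By (10), the real and imaginary parts of $Z_{t,j}$ satisfy Gaussian concentration with $\lambda^2=\delta$, and this also passes to the limit. ∎

### 6.2. Proof of assertion (8)

Let $X\sim\nu_f$, $g$ and $B$ be independent, and start (7) from

$$U_0=-A'X+ig.$$

Fix $j$ and $t\le1/\delta$. Let $G(u)$ be the value of $\phi(Z_{t,j})$ when the starting point is $u$; it also depends on $B$. By Lemma 1(a), $|\partial_vG|\le C|v|$.

Put $F_t(u)={\rm E}G(u)$. The drift in (7) has bounded derivatives of all positive orders, so $F_t$ has bounded first and second derivatives and satisfies Kolmogorov's backward equation (Friedman [12], Chapter 5):

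$$\frac{\partial F_t}{\partial t}(u)=-\partial_{u+A'\phi(f+Au)}F_t(u)+\sum_k\partial^2_{ie_k}F_t(u),$$

where the $e_k$ are the coordinate vectors. At $u=U_0$ the direction in the first term is

$$ig-\sum_l\{X_l-\phi(Z_{0,l})\}a_l.$$

Gaussian integration by parts shows that the contribution of $ig$ cancels the second derivatives in expectation. Therefore

$$\frac d{dt}{\rm E}\phi(Z_{t,j})=\sum_l{\rm E}R_l,\qquad R_l=\partial_{\{X_l-\phi(Z_{0,l})\}a_l}G(U_0). \tag{12}$$

We show that ${\rm E}R_l=\varepsilon$. We may assume $\ell=|a_l|>0$. Put $\hat a=a_l/\ell$, $g_0=\hat a'g$ and

$$u^*=-\sum_{k\ne l}X_ka_k+i(g-g_0\hat a),\qquad y=f_l-\sum_{k\ne l}J_{lk}X_k,\qquad\zeta=ig_0-\ell X_l.$$

Then $U_0=u^*+\zeta\hat a$ and $Z_{0,l}=y+\ell\zeta$. Condition on $(X_k)_{k\ne l}$, $g-g_0\hat a$ and $B$. The variables $g_0$ and $X_l$ are then independent, $g_0$ is standard normal, and $P(X_l=x)=e^{xy}/(2\cosh y)$.

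Let $\mathcal E$ be the event that the solution started at $u^*$ keeps every $|\operatorname{Im}Z_{s,k}|$ below $1/16$ until time $1/\delta$. This event is determined by the conditioning variables, and $P(\mathcal E^c)=\varepsilon$ by Lemma 1(b).

Put $r=1/(40\sqrt\delta)$ and consider the rectangle $|\operatorname{Re}\zeta|\le\ell$, $|\operatorname{Im}\zeta|\le r$. By Lemma 1(a), starting at $u^*+\zeta\hat a$ instead of $u^*$ changes each $Z_{s,k}$ by at most $\sqrt\delta|\zeta|<1/16$. On $\mathcal E$ these solutions therefore remain in the open strip where $\phi=\tanh$. Solutions of a holomorphic differential equation depend holomorphically on their starting point. Hence

$$\Psi(\zeta)=\partial_{a_l}G(u^*+\zeta\hat a)$$

is holomorphic near the rectangle and bounded by $C$ on it. On $\mathcal E\cap\{|g_0|\le r\}$ we have $R_l=\{X_l-\tanh(y+\ell\zeta)\}\Psi(\zeta)$.

On $\mathcal E$, the conditional expectation of $R_l1(|g_0|\le r)$ is thus

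$$\sum_{x=\pm1}\frac{e^{xy}}{2\cosh y}\int_{-\ell x-ir}^{-\ell x+ir}\{x-\tanh(y+\ell\zeta)\}\Psi(\zeta)\,e^{(\zeta+\ell x)^2/2}\,\frac{d\zeta}{i\sqrt{2\pi}}.$$

Move both contours to the imaginary axis. The horizontal segments contribute at most $Ce^{-r^2/2}=\varepsilon$. On the imaginary axis the sum of the two integrands vanishes, because

$$\sum_{x=\pm1}e^{x(y+\ell\zeta)}\{x-\tanh(y+\ell\zeta)\}=0.$$

Outside $\mathcal E\cap\{|g_0|\le r\}$, use $|R_l|\le C(1+|g_0|)$ and the Cauchy–Schwarz inequality. This proves ${\rm E}R_l=\varepsilon$.

The same calculation with $\Psi\equiv1$ gives ${\rm E}\phi(Z_{0,j})=m_j+\varepsilon$; when $a_j=0$ this holds without error. Integrating (12) gives ${\rm E}\phi(Z_{1/\delta,j})=m_j+\varepsilon$. By Lemma 1(a) and (c), the solution at time $1/\delta$ is within $Cne^{-1/\delta}$ in mean of the stationary solution driven by the same path. This proves (8). ∎

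### 6.3. Proof of assertion (9)

For any positive diagonal matrix $\Omega$,

$$b'(\Omega^{-1}+J)^{-1}b=\min_{v\in\mathbb R^n}\bigl\{(b+Av)'\Omega(b+Av)+|v|^2\bigr\}. \tag{13}$$

Take $|b|=1$, let $v$ be the minimizer, and put $y=b+Av$ and $q=b'K_\Omega b$. Then

$$v=-A'\Omega y,\qquad q=b'\Omega y=y'\Omega y+|v|^2\le1. \tag{14}$$

Let $s$ be the square root of the bound in (8). Let $U$ and $\tilde U$ be the stationary solutions for the fields $f$ and $f+sb$, constructed from the same Brownian motion, and put $V=(\tilde U-U)/s$.

Let $D_j$ be the average of the real Jacobian of $\phi$ over the segment from $Z_j$ to $\tilde Z_j$, and let $D$ act on $\mathbb C^n$ coordinatewise through the $D_j$. Then $\|D\|\le C$ and $\langle p,Dp\rangle\ge0$ for all $p$. Moreover,

$$\phi(\tilde Z)-\phi(Z)=sD(b+AV),\qquad\frac{dV}{dt}=-V-A'D(b+AV).$$

The pair $(V,D)$ is stationary. The differential equation gives $\frac12\frac d{dt}|V|^2\le-|V|^2+C\sqrt n|V|$. Thus $|V|\le C\sqrt n$ for solutions started together, and hence in the stationary limit. In particular, $|\tilde Z-Z|\le Cns\le\delta$.

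The third cumulant of $b'X$ is at most $8n^{3/2}$ in modulus under any law. Taylor's theorem and (8), applied at both fields, now give

$$b'\Sigma b=s^{-1}b'\{m(f+sb)-m(f)\}+\varepsilon={\rm E}\langle b,D(b+AV)\rangle+\varepsilon. \tag{15}$$

Put $N=V-v$ and $\Delta=D-\Omega$. By (14),

$$\frac{dN}{dt}=-N-A'(DAN+\Delta y). \tag{16}$$

Let $p={\rm E}(DAN+\Delta y)$. Stationarity gives ${\rm E}N=-A'p$, and the expectation in (15) equals $q+\langle b,p\rangle$. Using $b=y-Av$ and (14), we find

$$\langle b,p\rangle=\langle y,p\rangle+\langle v,{\rm E}N\rangle=\langle y,p-\Omega A\,{\rm E}N\rangle={\rm E}\langle y,\Delta y\rangle+{\rm E}\langle y,\Delta AN\rangle. \tag{17}$$

It remains to bound the last two terms by $C\delta q+\varepsilon$.

Let $\mathcal G$ be the event $\max_j|Z_j-\xi_j|\le r_0$, where $r_0$ is a small absolute constant. Lemma 1(c) gives $P(\mathcal G^c)=\varepsilon$. All of $\Delta$, $y$ and $AN$ are bounded by $Cn$, so $\mathcal G^c$ contributes $\varepsilon$ to each expectation below. On $\mathcal G$, the map $\Delta_j$ is multiplication by the complex number

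$$\omega_j\bigl\{-2(Z_j-\xi_j)\tanh\xi_j+O(|Z_j-\xi_j|^2+\delta)\bigr\}.$$

Since ${\rm E}(Z_j-\xi_j)=0$ and ${\rm E}|Z_j-\xi_j|^2\le C\delta$, it follows that

$$|{\rm E}\langle y,\Delta y\rangle|\le C\delta q+\varepsilon,\qquad{\rm E}\bigl(1_{\mathcal G}\|\Delta_j\|^2\bigr)\le C\delta\omega_j^2.$$

We also have $\|\Delta_j\|\le\omega_j/2$ on $\mathcal G$ if $r_0$ and $c_0$ are small.

Define $S\ge0$ by $S^2={\rm E}\{1_{\mathcal G}\sum_j\omega_j|(AN)_j|^2\}$. The Cauchy–Schwarz inequality gives

$$|{\rm E}\langle y,\Delta AN\rangle|+|{\rm E}\langle AN,\Delta y\rangle|\le CS\sqrt{\delta q}+\varepsilon. \tag{18}$$

Since ${\rm E}|N_t|^2$ is constant in time, (16) gives

$${\rm E}|N|^2+{\rm E}\langle AN,DAN\rangle=-{\rm E}\langle AN,\Delta y\rangle.$$

The left side is at least $S^2/2$. By (18), $S^2\le C\delta q+\varepsilon$. Substituting this into (18) bounds the last term of (17) and proves (9). ∎

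### 6.4. Proof of Theorems 1 and 2

By (13), $A'K_\Omega A\preceq I$. Hence (9) implies

$$A'\Sigma A\preceq2I\qquad\text{for every field}. \tag{19}$$

For a set $S$ of coordinates and $v\in\mathbb R^n$, define

$$\Phi_S(v)=\log\sum_{(x_k)_{k\notin S}}\exp\Bigl\{\sum_{k\notin S}f_kx_k-\tfrac12\Bigl|v+\sum_{k\notin S}x_ka_k\Bigr|^2\Bigr\}.$$

Its Hessian is $\operatorname{Cov}(\sum_{k\notin S}X_ka_k)-I$. The covariance is taken in a model (2) with a modified field and with the rows of $A$ in $S$ replaced by 0. That model satisfies Condition S, so (19) gives $\|\nabla^2\Phi_S\|\le1$. The marginal law of $(X_j)_{j\in S}$ is proportional to

$$\exp\Bigl\{\sum_{j\in S}f_jx_j+\Phi_S\Bigl(\sum_{j\in S}x_ja_j\Bigr)\Bigr\}.$$

Taking $S=\{j\}$ gives

$$\operatorname{artanh}m_j-f_j=\tfrac12\{\Phi_S(a_j)-\Phi_S(-a_j)\},\qquad-(Jm)_j=a_j'{\rm E}\nabla\Phi_S(X_ja_j).$$

Both quantities are within $\delta$ of $a_j'\nabla\Phi_S(0)$, which proves (4).

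Stationarity in (7), together with (8), gives $\xi=f-J{\rm E}\phi(Z)=f-Jm+\varepsilon$. By (4), $|\xi_j-\operatorname{artanh}m_j|\le3\delta$, and so $|\log(w_j/\omega_j)|\le6\delta$. In view of (13), we may replace $K_\Omega$ by $K$ in (9). Thus

$$|b'(\Sigma-K)b|\le C\delta\,b'Kb+\varepsilon_1|b|^2, \tag{20}$$

where $\varepsilon_1=e^{-c/\delta}$ is now fixed.

Next take $S=\{j,l\}$ with $j\ne l$. The log odds ratio of $(X_j,X_l)$ is a mixed second difference of $\Phi_S$, and is at most $4\delta$ in modulus. Put $m_j^\pm={\rm E}(X_j\mid X_l=\pm1)$. Then $|\operatorname{artanh}m_j^+-\operatorname{artanh}m_j^-|\le2\delta$, and $m_j$ lies between $m_j^+$ and $m_j^-$. Hence

$$|\Sigma_{jl}|=\tfrac12w_l|m_j^+-m_j^-|\le2\delta w_jw_l.$$

By (3), $|(K-W)_{jl}|\le\delta w_jw_l$ for all $j,l$. Each of the matrices $R=K-W$ and $R=\Sigma-K$ therefore satisfies $|R_{jl}|\le3\delta w_jw_l$ for all $j,l$.

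Given $b$, let $\tilde b$ be obtained by setting to 0 the coordinates with $w_j<\varepsilon_1^{1/2}$. Since $J\preceq nW^{-1}$, we have $W\preceq(n+1)K$. For either choice of $R$,

$$|b'Rb-\tilde b'R\tilde b|\le3\delta n\varepsilon_1^{1/4}\,b'Wb\le\delta\,b'Kb.$$

The choice $R=K-W$ shows that $\tilde b'K\tilde b\le2b'Kb$. Also $\varepsilon_1|\tilde b|^2\le\varepsilon_1^{1/2}b'Wb\le\delta\,b'Kb$. Applying (20) to $\tilde b$ and taking $R=\Sigma-K$ proves (5).

For Theorem 2, let $\sigma^2(s)=b'\Sigma(f+sb)b$. This is the second derivative of the cumulant generating function of $b'X$. Let $s_0\le1$ be maximal subject to $\sigma^2\le4$ on $[-s_0,s_0]$. On that interval, (19) and the Cauchy–Schwarz inequality give

$$\Bigl|\frac d{ds}\{Jm(f+sb)\}_j\Bigr|=|(J\Sigma b)_j|\le2\sqrt{2\delta}.$$

By (4), each $\log w_j$ changes by at most $C(\max_l|b_l|+\sqrt\delta)=o(1)$ along the interval. Now (5) and (13) give $\sigma^2(s)=1+o(1)$ there, so $s_0=1$ for large $n$. The moment generating function of $b'(X-m)$ therefore converges to $e^{s^2/2}$ on $[-1,1]$, which proves the theorem. ∎

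### 6.5. Proof of Theorem 3

Theorem 1 gives $\Sigma\preceq\eta W$ for every field, where $\eta=1+C\delta$. The same bound holds after conditioning on any set of spins. Indeed, the remaining spins follow a model (2) with a principal submatrix of $J$, and we can adjoin independent spins to restore the dimension $n$.

Fix $\nu=\nu_f$ and let $\Gamma(u)=\sup_b\{b'u-\log{\rm E}_\nu e^{b'X}\}$ for $u\in(-1,1)^n$. A law $\pi$ with mean $u$ satisfies $\mathrm{KL}(\pi\|\nu)\ge\Gamma(u)$. The Hessian of $\Gamma$ at $u$ is the inverse covariance matrix of the tilt of $\nu$ which has mean $u$. It is therefore at least $\eta^{-1}\operatorname{diag}\{(1-u_j^2)^{-1}\}$.

This last matrix is $\eta^{-1}$ times the Hessian of $\sum_j\mathrm{KL}(\pi_j\|\nu_j)$, regarded as a function of $u$. Both functions vanish, with their gradients, at the mean of $\nu$. Hence

$$\tfrac12|{\rm E}_\pi X-{\rm E}_\nu X|^2\le\sum_j\mathrm{KL}(\pi_j\|\nu_j)\le\eta\,\mathrm{KL}(\pi\|\nu). \tag{21}$$

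The first inequality is Pinsker's. Continuity extends (21) to every $\pi$, and it also holds for every conditional law of $\nu$ given a set of spins.

Let $H_k$ be the average of $\mathrm{KL}(\pi_S\|\nu_S)$ over sets $S$ of size $k$, where the subscript denotes a marginal. The chain rule and (21), applied conditionally on $X_S$, give

$$(n-k)(H_{k+1}-H_k)\le\eta(H_n-H_k).$$

Iterating from $k=0$ to $n-2$ gives

$$H_n-H_{n-1}\ge H_n\prod_{k=2}^n\Bigl(1-\frac\eta k\Bigr)=\frac{H_n}n\prod_{k=1}^{n-1}\Bigl(1-\frac{\eta-1}k\Bigr)\ge\frac{H_n}{2n},$$

because $(\eta-1)\log n\le Cc_0$. This is (6) for $\nu_f$, with constant 2 in place of $4/\gamma$.

For general $L$, put $Y=L^{1/2}X+g$. Let $\mathbb P$ and $\mathbb Q$ be the joint laws of $(X,Y)$ when $X\sim\pi$ and $X\sim\mu$ respectively. Write $\pi^y$ and $\nu^y$ for the corresponding conditional laws of $X$ given $Y=y$. Then $\nu^y=\nu_{f+L^{1/2}y}$.

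The negative log density of $\mathbb Q_Y$ has Hessian $I-L^{1/2}\Sigma L^{1/2}\succeq\kappa I$, where $\kappa=1-\eta\|L\|\ge\gamma/2$. The logarithmic Sobolev inequality of Bakry and Émery [7] then states that

$$\mathrm{KL}(\mathbb P_Y\|\mathbb Q_Y)\le\frac1{2\kappa}{\rm E}_{\mathbb P}\Bigl|\nabla\log\frac{d\mathbb P_Y}{d\mathbb Q_Y}\Bigr|^2.$$

The gradient equals $L^{1/2}({\rm E}_{\pi^y}X-{\rm E}_{\nu^y}X)$. By (21), the right side is at most $\kappa^{-1}(1-\kappa){\rm E}_{\mathbb P}\mathrm{KL}(\pi^Y\|\nu^Y)$. The chain rule and the case $L=0$ now give

$$\mathrm{KL}(\pi\|\mu)=\mathrm{KL}(\mathbb P\|\mathbb Q)\le\frac1\kappa{\rm E}_{\mathbb P}\mathrm{KL}(\pi^Y\|\nu^Y)\le\frac2\kappa\sum_j\bigl\{\mathrm{KL}(\mathbb P\|\mathbb Q)-\mathrm{KL}(\mathbb P_{X_{-j},Y}\|\mathbb Q_{X_{-j},Y})\bigr\}.$$

Dropping $Y$ can only decrease the subtracted terms, so (6) follows.

By convexity and (6), one step of the sampler multiplies $\mathrm{KL}(\cdot\|\mu)$ by at most $1-\gamma/(4n)$. It remains to bound the initial entropy uniformly in $f$. With probability at least $1-\alpha/2$, every coordinate is selected in the first $t_1=\lceil n\log(2n/\alpha)\rceil$ steps. Condition on any sequence of selections with this property.

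Let $\mu^0$ be the product law proportional to $e^{f'x}$. Since $|Q_{jl}|\le2$, each update probability is at most $e^{4n}$ times the corresponding one for $\mu^0$. The law at time $t_1$ is therefore at most $e^{4nt_1}\mu^0$. Also $\mu^0\le e^{2n^2}\mu$, so the relative entropy at time $t_1$ is at most $6nt_1$.

A further $\lceil4\gamma^{-1}n\log(12nt_1/\alpha^2)\rceil$ steps reduce the relative entropy to at most $\alpha^2/2$. Pinsker's inequality completes the proof. ∎

### 6.6. Proof of Theorem 4

Let $k$ be a large integer and put $\delta=1/k$, $M=3^{9k}$ and $\rho=e^{-\pi^2k/2}$. Since $9\log3>\pi^2$, we have $\rho\ge M^{-1/2}$.

A *cell* consists of $M$ control spins, with average $u$, and $M^2$ blocks of $M$ spins each, with sums $S_1,\dots,S_{M^2}$. Give it the nonnegative quadratic form

$$x'Jx=\delta\sum_{b=1}^{M^2}(S_b-u)^2.$$

Every diagonal entry equals $\delta$. Summing over the block spins assigns to each control configuration a weight proportional to $\theta(u)^{M^2}$, where

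$$\theta(u)=\sum_{s\text{ odd}}P_M(s)e^{-\delta(s-u)^2/2}$$

and $P_M$ is the law of a sum of $M$ fair signs. The function $\theta$ is even.

The ratio $P_M(s+2)/P_M(s)=(M-s)/(M+s+2)$ gives $1-s^2/M\le P_M(s)/P_M(1)\le1$ for odd $s$. Poisson summation gives

$$\sum_{s\text{ odd}}e^{-\delta(s-u)^2/2}=\sqrt{\frac\pi{2\delta}}\Bigl\{1+2\sum_{j\ge1}(-1)^j\rho^{j^2}\cos(\pi ju)\Bigr\}.$$

Since $1/M\le\rho^2$, we obtain, uniformly for $|u|\le1$,

$$\theta(u)=P_M(1)\sqrt{\frac\pi{2\delta}}\bigl\{1-2\rho\cos(\pi u)+O(k\rho^2)\bigr\}.$$

For large $k$ it follows that

$$\{\theta(u)/\theta(1)\}^{M^2}\le e^{-\rho M^2/4}\le e^{-M^{3/2}/4}\qquad\text{for }|u|\le3/4. \tag{22}$$

For (a), use one cell, so that $n=M+M^3\le M^4$ and $\delta\le40/\log n$. Comparison with the control configuration $u=1$ gives

$$\nu_0(|u|\le3/4)\le2^Me^{-M^{3/2}/4}\le e^{-c\sqrt n}.$$

The set $\{u>0\}$ has probability $1/2$, and the sampler can leave it only from $u=1/M$. The bottleneck inequality (Levin and Peres [21], Chapter 7) gives $t_{\rm mix}(1/4)\ge\{8\nu_0(u=1/M)\}^{-1}$, which proves (a).

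For (b), recall that deciding whether a 3-uniform hypergraph has a 2-colouring with no monochromatic edge is NP-complete (Lovász [23]). Add a new vertex to each edge, and let $q$ be the resulting number of vertices. There are then at most $q$ edges, each of size four. The original hypergraph is colourable exactly when signs can be assigned to the $q$ vertices so as to sum to 0 on every enlarged edge. Call such an assignment a *solution*.

Choose the least sufficiently large $k$ for which $M\ge q^6$, so that $M=O(q^6)$. Use one cell for each vertex $v$, with control average $u_v$, and add to the quadratic form

$$\lambda\sum_{\text{edges }e}\Bigl(\sum_{v\in e}u_v\Bigr)^2,\qquad\lambda=\delta M^2/q.$$

The diagonal entries are now at most $2\delta$, and $n=q(M+M^3)\le M^4$. Thus $J\in\mathcal J$, and $J$ can be written down in polynomial time. For large $k$ we also have $\lambda\ge M^{3/2}$.

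Suppose a solution $(\sigma_v)$ exists, and let $u^*$ maximize $\theta$ over the possible control averages. A control configuration with $u_v=\sigma_vu^*$ has weight $\theta(u^*)^{qM^2}$.

Now consider a control configuration for which the signs of the $u_v$ are not a solution. Either some $|u_v|\le3/4$, in which case (22) applies, or some edge has $|\sum_{v\in e}u_v|\ge5/4$. In both cases its weight is at most $e^{-M^{3/2}/4}\theta(u^*)^{qM^2}$.

There are $2^{qM}$ control configurations and $qM\le M^{7/6}$. Under $\nu_0$ the signs of the $u_v$ therefore form a solution with probability at least $3/4$. A sampler within distance $1/4$ finds a solution with probability at least $1/2$, and its output can be checked in polynomial time. This gives NP = RP. ∎
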